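\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\power}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GCH}{GCH}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}

\title{Singular Values of the Splitting Number\\ at Regular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
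Let $\kappa<\lambda$ be cardinals. From a hypothesis on $\kappa$ below a strong cardinal we obtain a cardinal preserving extension in which $\kappa$ is measurable and $s(\kappa)=\lambda$. No restriction is placed on $\lambda$. In particular, $s(\kappa)$ can be singular of any cofinality, including $\omega$, and an extender model with $o(\kappa)=\lambda^{++}$ suffices for this. We also show that $\GCH$ below $\kappa$ implies $s(\kappa)\leq\kappa^{++}$. These results answer two questions of Ben-Neria and Gitik.
\end{abstract}

\section{Introduction}

At an uncountable regular cardinal $\kappa$, the splitting number is closely tied to large cardinals. A set $a\in[\kappa]^\kappa$ is split by $x\subseteq\kappa$ when $|a\cap x|=|a\setminus x|=\kappa$, and $s(\kappa)$ is the least number of sets needed to split all members of $[\kappa]^\kappa$. We write $b(\kappa)$ for the least size of a subset of ${}^\kappa\kappa$ which is unbounded under eventual domination.

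The inequality $s(\kappa)\geq\kappa$ amounts to inaccessibility (M. Motoyoshi), and $s(\kappa)>\kappa$ to weak compactness (T. Suzuki \cite{suzuki}). Values above $\kappa^+$ were first forced from supercompactness by S. Kamo and T. Miyamoto, and J. Zapletal \cite{zapletal} showed that they require measurable cardinals of high Mitchell order. O. Ben-Neria and M. Gitik \cite{BG} forced $s(\kappa)=\lambda$ from $o(\kappa)=\lambda$, for every regular $\lambda>\kappa^+$ other than the successors of singular cardinals of cofinality $\leq\kappa$, and proved a matching lower bound. Ben-Neria and S. Garti \cite{BGa} obtained $s(\kappa)>\kappa^+$ at a measurable cardinal without supercompactness, and T. Benhamou and G. Goldberg \cite{BeGo} analysed these models further. D. Raghavan and S. Shelah \cite{RS} proved that $s(\kappa)\leq b(\kappa)$.

The values of $s(\kappa)$ computed in these works are regular. Whether it can be singular is Question 4 of \cite{BG}, and was asked again in \cite[Problem 4.5]{FS}. For $\kappa=\omega$, A. Dow and Shelah \cite{DS} showed that it can, though its cofinality must then be uncountable. A. Uribe-Zapata \cite{UZ} recently found singular values at successor cardinals $\kappa$, where $s(\kappa)<\kappa$. Here we show that every cardinal above $\kappa$ is a possible value.

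For a cardinal $\mu\geq\kappa$, consider the following property of $\kappa$.
\begin{itemize}
\item[$(*)_\mu$] For every $z\subseteq\mu$ there is an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, such that $j(\kappa)>\mu$ and $z\in M$.
\end{itemize}
A strong cardinal satisfies $(*)_\mu$ for all $\mu$. In the core model below $0^{\P}$, coherence of the extender sequence shows that $o(\kappa)\geq\mu^+$ implies $(*)_\mu$.

\begin{theorem}\label{thm-main}
Assume $\GCH$. Let $\kappa<\lambda\leq\mu$ be cardinals such that $\mu>\kappa^+$ is regular and $\kappa$ satisfies $(*)_\mu$. Then there is a cardinal preserving forcing extension in which $\kappa$ is measurable,
\[ s(\kappa)=\lambda\quad\text{and}\quad b(\kappa)=2^\kappa=\mu. \]
\end{theorem}

\begin{theorem}\label{thm-gch}
If $\kappa$ is regular and uncountable and $\GCH$ holds below $\kappa$, then $s(\kappa)\leq\kappa^{++}$.
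\end{theorem}

By Theorem \ref{thm-main}, the relations $\kappa<s(\kappa)\leq b(\kappa)=\cf(b(\kappa))$ are the only constraints on these two invariants at a measurable cardinal. For instance, $s(\kappa)=\kappa^{+\omega}$ is consistent relative to $o(\kappa)=\kappa^{+\omega+2}$. Theorem \ref{thm-gch} is a short observation which answers Question 3 of \cite{BG}.

We do not obtain an equiconsistency. For singular $\lambda$, the lower bound of \cite{BG}, applied to the double successors below $\lambda$, gives $o(\kappa)\geq\lambda$ in the core model (assuming $\neg0^{\P}$), while we use $o(\kappa)=\lambda^{++}$. For the regular $\lambda$ treated in \cite{BG}, the hypothesis used there is weaker than ours, but it is not claimed there that $\kappa$ remains measurable.

Let us describe the construction. In \cite{BG}, a small family fails to split the set of points of a generic Radin club which come from a single measure, located at a local repeat point. We keep this idea, but replace extender based forcing by ordinary Radin forcing over a model of $2^\kappa=\mu$. The role of local repeat points is then played by the weak repeat points of Ben-Neria \cite{BN}. Given a function $f$ which selects measure one sets below $\kappa$, these are the indices $\delta$ such that $[f]_{U_\delta}$ belongs to all measures of the sequence.

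The new ingredient is a measure sequence for which any fewer than $\lambda$ functions have a common weak repeat point, while $\lambda$ functions are too many. Each measure receives its own label, which can be read from all but fewer than $\lambda$ members of a fixed family of Cohen functions. A small family of names depends on few of these functions, and a fusion argument produces a suitable measure whose label is hidden from them. This gives $s(\kappa)\geq\lambda$. On the other hand, a point of the Radin club which can read its label can also find the previous point with the same label. The resulting regressive functions give $s(\kappa)\leq\lambda$.

We assume familiarity with lifting arguments \cite{cummings} and with Radin forcing \cite{gitik}. We write $q\leq p$ when $q$ is stronger than $p$, and $\subseteq^*$ for inclusion modulo bounded sets. A function $r:\kappa\to\kappa$ is \emph{regressive} if $r(0)=0$ and $r(\tau)<\tau$ for $\tau>0$. When a regressive function is given by a formula, its value is taken to be $0$ wherever the formula does not produce an ordinal below $\tau$.

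\section{Forcing $s(\kappa)=\lambda$ for an arbitrary $\lambda$}

This section is devoted to Theorem \ref{thm-main}, and $\kappa,\lambda,\mu$ are as in its statement. We first pass to a model $W$ with a rich supply of normal measures. We then choose a coherent sequence in $W$ and force with it.

\subsection{Measures with prescribed values}

\begin{lemma}\label{lem-h}
There is $h:\kappa\to\kappa$ such that for every $z_0\subseteq\mu$ some $j:V\to M$ with critical point $\kappa$ satisfies:
\begin{enumerate}
\item $z_0\in M$, ${}^\kappa M\subseteq M$ and $j(h)(\kappa)=\mu$;
\item every element of $M$ is $j(F)(a)$ for some function $F$ on $V_\kappa$ and some $a\in(H_{\mu^+})^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The property $(*)_\eta$ can be expressed using extenders. Let $h(\tau)$ be the least cardinal $\eta\in[\tau,\kappa)$ such that $\tau$ fails to satisfy $(*)_\eta$ in $V_\kappa$, or $0$ if there is none.

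Let $z\subseteq\mu$ code $z_0$ and $H_\mu$, and let $j:V\to M$ witness $(*)_\mu$ for $z$ with $j(\kappa)$ least possible. Collapsing a hull, we may assume that every element of $M$ is $j(F)(\vec\alpha,z)$ with $\vec\alpha\in(\mu+1)^{<\omega}$. This gives (2). Since $H_\mu\subseteq M$ and $\mu$ is regular, $M$ contains every $\kappa$-sequence of tuples $\vec\alpha$. It also contains $\la j(F_i)\mid i<\kappa\ra=j(\vec F)\uhr\kappa$ for every $\vec F=\la F_i\mid i<\kappa\ra$. Hence ${}^\kappa M\subseteq M$.

It follows that an extender $E$ on $\kappa$ in $j(V_\kappa)$ is an extender in $V$, and that $j(V_\kappa)$ computes $j_E(V_\kappa)$ correctly. By minimality of $j(\kappa)$, no such $E$ witnesses $(*)_\mu$ for $z$. On the other hand, let $\kappa\leq\eta<\mu$ and $y\subseteq\eta$. Collapsing the hull of $j[V]\cup(\eta+1)\cup\{y\}$ gives $i:V\to M'$ with $y\in M'$, $i(\kappa)>\eta$ and $|i(\kappa)|\leq|\eta|\cdot\kappa^+<\mu$. The $(\kappa,i(\kappa))$-extender derived from $i$ lies in $H_\mu\subseteq j(V_\kappa)$. So $\kappa$ satisfies $(*)_\eta$ in $j(V_\kappa)$, and $j(h)(\kappa)=\mu$.
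\end{proof}

An \emph{assignment} is a function $x$ on $\mu$ with $x(0)\in H_{\mu^+}$ and $x(\xi)\in H_{\kappa^+}$ for $\xi>0$. The next proof is a variant of Woodin's surgery argument \cite[Section 25]{cummings}. As in \cite{cummings92}, the auxiliary forcing is also performed below $\kappa$, so that its generic belongs to the target model.

\begin{proposition}\label{prop-prep}
There is a cofinality preserving extension $W$ which satisfies $2^\kappa=\mu^{<\mu}=\mu$, and in which there are functions $g_\xi:\kappa\to V_\kappa$ and $e_\xi:\mu\to\kappa$ for $\xi<\mu$, and a normal measure $U_x$ on $\kappa$ for every assignment $x$, such that:
\begin{enumerate}
\item[(a)] $[g_\xi]_{U_x}=x(\xi)$ for all $\xi<\mu$;
\item[(b)] every $f\in\prod_{\tau<\kappa}\power(\tau)$ has a \emph{support}, that is, a set $S\in[\mu]^\kappa$ with $0,1\in S$ such that $[f]_{U_x}$ depends only on $x\uhr S$;
\item[(c)] for every $T\in[\mu]^{\leq\kappa}$ there are $\lambda$ many $\xi<\lambda$ for which $e_\xi\uhr T$ is injective.
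\end{enumerate}
\end{proposition}

\begin{proof}
For an inaccessible $\tau$, let $\A(\tau,\eta)$ be the Cohen poset of partial functions from $\eta\times\tau$ to $V_\tau$ of size $<\tau$. We call the elements of $\eta$ coordinates. Let $\B(\tau,\eta)$ consist of all $f:\tau\to\A(\tau,\eta)$, where $f'\leq f$ if $f'(\sigma)\supseteq f(\sigma)$ for all large $\sigma<\tau$.

The poset $\B(\tau,\eta)$ is $\tau^+$-closed. Indeed, a decreasing sequence $\la f_i\mid i<\gamma\ra$ with $\gamma\leq\tau$ is bounded by the function which sends $\sigma$ to the union of the longest $\subseteq$-increasing initial segment of $\la f_i(\sigma)\mid i<\min(\gamma,\sigma)\ra$. Each condition mentions at most $\tau$ coordinates, so if $2^\tau=\tau^+$, the $\Delta$-system lemma gives the $\tau^{++}$-c.c. After forcing with $\B(\tau,\eta)$, the poset $\A(\tau,\eta)$ is still $\tau$-closed and $\tau^+$-c.c.

Let $\po$ be the Easton support iteration of length $\kappa$ which forces with $\B(\tau,h(\tau))\times\A(\tau,h(\tau))$ whenever $\tau$ is Mahlo, $\tau$ is closed under $h$, and $h(\tau)>\tau^+$ is regular. Let $G\subseteq\po$ be generic. In $V[G]$ put $\B=\B(\kappa,\mu)$ and $\A=\A(\kappa,\mu)$, and let $W=V[G][G_\B][G_\A]$ be an extension by $\B\times\A$. The usual factoring argument shows that cofinalities are preserved. The whole forcing has size $\mu$ and is $\kappa^{++}$-c.c., so $2^\kappa=\mu^{<\mu}=\mu$ in $W$. Set $g_\xi(\tau)=(\bigcup G_\A)(\xi,\tau)$.

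Fix $u\in(H_{\mu^+})^W$. We define $U_x$ for all assignments with $x(0)=u$. Take a subset of $\mu$ coding $u$, and use Lemma \ref{lem-h} to find $j:V\to M$ such that $M$ contains a name for it. Then $j(\po)=\po*(\B\times\A)*\mathbb{T}$, and $M_0=M[G][G_\B][G_\A]$ contains the code of $u$. By the closure and chain conditions above, $M_0$ is closed under $\kappa$-sequences in $W$.

\smallskip
\textbf{Step I: lifting through $\po*\B$.}
In the sense of $M_0$, the tail $\mathbb{T}$ is $\mu^{++}$-closed. Each of its dense open subsets in $M_0$ has a name $j(F)(a)$, where $F:V_\kappa\to V_{\kappa+1}$ is in $V$ and $a\in(H_{\mu^+})^M$. For a fixed $F$, the intersection of all dense open sets obtained in this way is dense. There are $\kappa^+$ many $F$, so we can build an $M_0$-generic for $\mathbb{T}$ in $W$ and lift $j$ to $V[G]$.

Next, $j[G_\B]$ generates a generic filter for $j(\B)$. Indeed, each dense open subset of $j(\B)$ is $j(F)(a)$ for some $F\in V[G]$ listing $\kappa$ many dense open subsets of $\B$, and $G_\B$ meets their intersection. We obtain $j:V[G][G_\B]\to M_1$ with $M_0\subseteq M_1\subseteq W$. The model $M_1$ is closed under $\kappa$-sequences in $W$, and its elements still have the form $j(F)(a)$, now with $F\in V[G][G_\B]$.

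\smallskip
\textbf{Step II: a generic for $j(\A)$.}
Let $H$ be the filter generated by the directed set $\{j(f)(\kappa)\mid f\in G_\B\}$. Consider a maximal antichain $j(F)(a)\in M_1$ of $j(\A)$. We may assume that all values of $F$ are maximal antichains of $\A$. These have size $\leq\kappa$, so $F\in V[G]$. As $\A$ is $\kappa$-closed, there is a dense set of $f\in\B$ such that, for all $\tau<\kappa$ and $y\in(H_{h(\tau)^+})^V$, the condition $f(\tau)$ extends a member of $F(y)$. For such $f\in G_\B$, the condition $j(f)(\kappa)$ extends a member of $j(F)(a)$. Thus $H$ is $M_1$-generic. All choices so far depend on $u$ alone.

\smallskip
\textbf{Step III: surgery.}
Let $x$ be an assignment with $x(0)=u$. Its values belong to $M_0$ and have rank below $j(\kappa)$. For all $\xi<\mu$ and $\tau<\kappa$, change the value of $\bigcup H$ at $(j(\xi),\tau)$ to $g_\xi(\tau)$, and its value at $(j(\xi),\kappa)$ to $x(\xi)$. Let $H_x$ be the set of conditions in $j(\A)$ contained in the resulting function.

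A maximal antichain $j(F)(a)$ as above mentions only coordinates in $j(S)$, where $S\in[\mu]^{\leq\kappa}$ is the set of coordinates mentioned by the values of $F$. On these coordinates the changes occur inside $j[S]\times(\kappa+1)$. This set has size $\leq\kappa$, so the automorphism of $j(\A)$ which exchanges the old and new values at these places belongs to $M_1$. Its image of $H$ is generic and agrees with $H_x$ on the coordinates in $j(S)$. Hence $H_x$ meets the antichain, and so $H_x$ is generic.

Since $j[G_\A]\subseteq H_x$, the embedding lifts to $j_x:W\to M_1[H_x]$, and $j_x(g_\xi)(\kappa)=x(\xi)$. Let $U_x\in W$ be the normal measure derived from $j_x$.

\smallskip
\textbf{Step IV: verification.}
Let $k:\Ult(W,U_x)\to M_1[H_x]$ be the factor map. Its range contains $x(\xi)$, $\power(\kappa)$, and every subset of $\kappa$. In $M_1[H_x]$ there is a surjection from $\power(\kappa)$ onto the transitive closure of $\{x(\xi)\}$, and by elementarity there is one in the range of $k$. So this transitive closure is included in the range of $k$, and $k^{-1}(x(\xi))=x(\xi)$. This proves (a).

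For (b), choose an $\A$-name $\dot f\in V[G][G_\B]$ for $f$ which mentions only coordinates in some $S\in[\mu]^\kappa$ with $0,1\in S$. Then $[f]_{U_x}=j(\dot f)^{H_x}(\kappa)$. This is determined by $j$, $H$ and $x\uhr S$, and the first two are determined by $x(0)$.

For (c), identify $\mu\times\mu$ with $\mu$. Put $e_\xi(\beta)=i$ if $i<\kappa$ and some $f\in G_\B$ satisfies $f(\sigma)((\xi,\beta),0)=i$ for all large $\sigma$. If there is no such $i$, put $e_\xi(\beta)=0$. Any $T\in[\mu]^{\leq\kappa}$ is covered by an injective sequence $\la\beta_i\mid i<\kappa\ra\in V[G]$. Given $Z\in[\lambda]^{\kappa^+}\cap V$ and $f\in\B$, choose $\xi\in Z$ such that $f$ mentions no coordinate $(\xi,\beta)$. Extend each $f(\sigma)$ by giving it the value $i$ at $((\xi,\beta_i),0)$, for all $i<\sigma$. This forces $e_\xi(\beta_i)=i$ for all $i<\kappa$. By density, every such $Z$ contains some $\xi$ with $e_\xi\uhr T$ injective, and there are $\lambda$ many disjoint sets $Z$.
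\end{proof}

\subsection{A labelled coherent sequence}

From now on we work in $W$. We define $\vec U(\tau)$ by recursion on $\tau<\kappa$. Call a sequence $w$ of normal measures on $\tau\leq\kappa$ \emph{coherent} if $[\vec U\uhr\tau]_{w(\alpha)}=w\uhr\alpha$ for all $\alpha$ in its domain. Let $\vec U(\tau)=g_0(\tau)$ if this is a coherent sequence on $\tau$, and let $\vec U(\tau)$ be empty otherwise. Let $\F(\tau)$ be the intersection of the measures in $\vec U(\tau)$, with $\F(\tau)=\power(\tau)$ if there are none.

If $u$ is coherent on $\kappa$ and $x$ is an assignment with $x(0)=u$, then $u\fr\la U_x\ra$ is coherent. Indeed $[g_0]_{U_x}=u$, and the ultrapower sees that $u$ is coherent because it contains $V_{\kappa+1}$.

Fix an injective enumeration $\la Z_\beta\mid\beta<\mu\ra$ of $\power(\kappa)$. Fix also $\iota:\lambda\to\kappa$ such that
\begin{equation}\label{eq-iota}
\text{every set in $[\lambda]^{\leq\kappa}$ on which $\iota$ is constant is bounded in $\lambda$.}
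\end{equation}
If $\cf(\lambda)>\kappa$, a constant function works. Otherwise, divide $\lambda$ into $\cf(\lambda)$ bounded intervals.

Let $\mathcal N=\{N\in[\mu]^{<\lambda}\mid 0,1\in N\}$. For $u\in H_{\mu^+}$, $N\in\mathcal N$ and $\beta<\mu$, define the assignment $x=x(u,N,\beta)$ by
\[
x(\xi)=\begin{cases}
u&\text{if }\xi=0,\\
\iota(|N|)&\text{if }\xi=1,\\
\emptyset&\text{if }\xi\in N\setminus\{0,1\},\\
\la Z_\beta,e_\xi(\beta)\ra&\text{if }\xi\notin N.
\end{cases}
\]
Note that $x\uhr N$ does not depend on $\beta$.

\begin{definition}
A \emph{pattern} is a sequence $\pi=\la(N_\delta,\beta_\delta)\mid\delta<\ell\ra$ in $\mathcal N\times\mu$ whose \emph{labels} $\beta_\delta$ are distinct. It determines a sequence $u^\pi=\la U_\delta\mid\delta<\ell\ra$ by
\[ U_\delta=U_{x(u^\pi\uhr\delta,\,N_\delta,\,\beta_\delta)}. \]
We write $\F^\pi=\{A\subseteq\kappa\mid A\in U_\delta\text{ for all }\delta<\ell\}$.

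A \emph{state} is a pair $(\pi,D)$, where $\pi$ is a pattern and $D\subseteq\mu$ is a club containing no label of $\pi$. A state $(\pi',D')$ \emph{extends} $(\pi,D)$ if $\pi$ is an initial segment of $\pi'$, $D'\subseteq D$, and all new labels belong to $D$.
\end{definition}

As $\ell<\mu^+$ and $2^\kappa=\mu$, all initial segments of $u^\pi$ lie in $H_{\mu^+}$. So $u^\pi$ is well defined, and it is coherent by induction. The states are used only for a construction inside $W$; we do not force with them.

\begin{lemma}\label{lem-fusion}
Let $\OO_i$, $i<\mu$, be dense open sets of states. Every state has an extension $(\pi,D)$ such that $(\pi,D\setminus(i+1))\in\OO_i$ for all $i<\mu$, and the length of $\pi$ has cofinality $\mu$.
\end{lemma}

\begin{proof}
Start with the given state $(\pi_0,D_0)$. Let $(\pi_{i+1},D_{i+1})\in\OO_i$ extend $(\pi_i,D_i\setminus(i+1))$, with $\pi_{i+1}$ longer than $\pi_i$. At limit stages take the union of the patterns and the intersection of the clubs. Finally put
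\[ \pi=\bigcup_{i<\mu}\pi_i,\qquad D=\{\beta\in D_0\mid\beta\in D_{i+1}\text{ for all }i<\beta\}. \]
A label added in passing from $\pi_i$ to $\pi_{i+1}$ is above $i$ and is not in $D_{i+1}$, so it is not in the club $D$. Thus $(\pi,D)$ is a state extending $(\pi_0,D_0)$, and $(\pi,D\setminus(i+1))$ extends $(\pi_{i+1},D_{i+1})$.
\end{proof}

\begin{proposition}\label{prop-seq}
There is a pattern $\pi$, of length $\ell$ with $\cf(\ell)=\mu$, such that $u^\pi=\la U_\delta\mid\delta<\ell\ra$ has the following properties.
\begin{enumerate}
\item For every $\G\subseteq\prod_{\tau<\kappa}\F(\tau)$ of size $<\lambda$ there is $\delta<\ell$ such that $[f]_{U_\delta}\in\F^\pi$ for all $f\in\G$.
\item There is a normal measure $U_\ell\supseteq\F^\pi$ such that $u^\pi\fr\la U_\ell\ra$ is coherent.
\end{enumerate}
\end{proposition}

\begin{proof}
A state $(\pi,D)$ \emph{secures} $A\subseteq\kappa$ if $A\in\F^{\pi'}$ for all its extensions $(\pi',D')$. Let $\OO_A$ be the set of states $(\pi,D)$ which either secure $A$ or satisfy $A\notin\F^\pi$. This set is clearly dense and open. Call $(\pi,D)$ \emph{saturated} if every $A\in\F^\pi$ is secured by $(\pi,D\setminus i)$ for some $i<\mu$. By Lemma \ref{lem-fusion}, applied to the $\mu$ many sets $\OO_A$, the saturated states are dense.

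For $\G$ as in (1), let $\OO_\G$ be the set of states $(\pi,D)$ for which there is a measure $U$ in $u^\pi$ such that $(\pi,D)$ secures $[f]_U$ for all $f\in\G$. This set is open. To see that it is dense, let $(\pi,D)$ be saturated. Choose $N\in\mathcal N$ which includes a support of every $f\in\G$. This is possible since $\kappa\cdot|\G|<\lambda$. For $f\in\G$, the set
\[ A_f=[f]_{U_{x(u^\pi,N,\beta)}} \]
is then independent of $\beta$, and it belongs to $\F^\pi$ by coherence and \L o\'s's theorem. As $\mu$ is regular, one state $(\pi,D\setminus i)$ secures all the sets $A_f$. Only now do we choose the label: for any $\beta\in D\setminus i$, the state $(\pi\fr\la(N,\beta)\ra,D\setminus(\beta+1))$ extends $(\pi,D\setminus i)$ and lies in $\OO_\G$.

There are $\mu^{<\lambda}=\mu$ families $\G$. Let $(\pi,D)$ be given by Lemma \ref{lem-fusion} for all the sets $\OO_A$ and $\OO_\G$. Then (1) holds and $(\pi,D)$ is saturated.

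For (2), let $U_\ell=U_{x^*}$, where $x^*(0)=u^\pi$, $x^*(1)=\iota(\kappa)$, and $x^*(\xi)=\emptyset$ for $\xi>1$. Let $A\in\F^\pi$. Let $S$ be a support of the function which sends $\tau$ to $\tau$ if $\tau\in A$ and to $\emptyset$ otherwise. Whether $A\in U_x$ then depends only on $x\uhr S$. By saturation, $A\in U_{x(u^\pi,S,\beta)}$ for all large $\beta\in D$. These assignments agree with $x^*$ on $S$, so $A\in U_\ell$.
\end{proof}

Fix such a pattern $\pi=\la(N_\delta,\beta_\delta)\mid\delta<\ell\ra$ and such a measure $U_\ell$. Set $\vec U(\kappa)=u^\pi$ and $\F=\F(\kappa)=\F^\pi$.

Let $2\leq\xi<\lambda$. If $g_\xi(\tau)$ is a pair $\la y,v\ra$ with $y\subseteq\tau$ and $v<\tau$, write $y_\xi(\tau)=y$ and $v_\xi(\tau)=v$. Otherwise $y_\xi(\tau)$ is undefined and $v_\xi(\tau)=0$. For $\delta<\ell$ put
\[ K_{\xi,\delta}=\{\tau<\kappa\mid y_\xi(\tau)=Z_{\beta_\delta}\cap\tau\}. \]
The labels are distinct, so Proposition \ref{prop-prep}(a) gives
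\begin{equation}\label{eq-iso}
\text{if $\xi\in\lambda\setminus N_\delta$ and $\gamma<\ell$, then $K_{\xi,\delta}\in U_\gamma$ if and only if $\gamma=\delta$.}
\end{equation}
Let $K_\delta=K_{\xi,\delta}$ for the least $\xi\notin N_\delta$.

\subsection{Adding unsplit sets}

Let $\R$ be Radin forcing, in Mitchell's version for the coherent sequence $\vec U$. A condition is a finite sequence $p=\la(\tau_0,A_0),\dots,(\tau_n,A_n)\ra$, where $\tau_0<\dots<\tau_n=\kappa$, $A_i\in\F(\tau_i)$, and $A_{i+1}$ lies above $\tau_i$. We have $q\leq p$ if every $\tau_i$ appears in $q$, and every pair $(\sigma,B)$ of $q$ satisfies $\sigma\in A_i\cup\{\tau_i\}$ and $B\subseteq A_i$, where $i$ is least with $\sigma\leq\tau_i$. If in addition $q$ has no new ordinals, we write $q\leq^*p$. It is customary to require $A_i=\emptyset$ when $\vec U(\tau_i)$ is empty. Such conditions are $\leq^*$-dense, so this makes no difference.

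We use the following standard facts; see \cite{mitchell} and \cite[Section 5]{gitik}.
\begin{itemize}
\item $\R$ is $\kappa^+$-c.c.\ and preserves all cardinals.
\item (The Prikry property.) Given a statement of the forcing language and $p\in\R$, some $q\leq^*p$ decides the statement.
\item Let $R\subseteq\R$ be generic. The set $C$ of ordinals below $\kappa$ which appear in members of $R$ is a club in $\kappa$, and $C\subseteq^*A$ for all $A\in\F$. If $\tau\in C\cup\{\kappa\}$ and $K$ belongs to some measure in $\vec U(\tau)$, then $K\cap C$ is unbounded in $\tau$.
\end{itemize}

A \emph{stem} is a condition with its last pair removed, and $\leq^*$ applies to stems in the obvious way. We write $\max s$ for the last ordinal of a stem $s$, with $\max\emptyset=-1$, and $s\fr A$ for $s\fr(\kappa,A)$. In a concatenation, each set is tacitly restricted to the ordinals above the preceding ordinal. Conditions with the same ordinals are compatible. By normality, $\F(\tau)$ is closed under diagonal intersections indexed by stems,
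\[ \triangle_sA_s=\{\sigma<\tau\mid\sigma\in A_s\text{ whenever }\max s<\sigma\}. \]

For $p=s\fr A$ and $\tau>\max s$, put $p_\tau=s\fr(\tau,A\cap\tau)\fr A$. Let $\delta\leq\ell$. By coherence, $p_\tau$ is a condition extending $p$ for $U_\delta$-almost all $\tau$. Also, if $q\leq p$ then $q_\tau\leq p_\tau$ for $U_\delta$-almost all $\tau$.

\begin{lemma}\label{lem-capture}
Let $\dot r$ be a name for a regressive function. There are $A_{\dot r}\in\F$ and $f_{\dot r}\in\prod_{\tau<\kappa}\F(\tau)$ with the following property. If a condition $s\fr(\tau,B)\fr t$ extends $s\fr(\tau,B)\fr A_{\dot r}$ and forces $\dot r(\tau)=\alpha$, then for some $s'\leq^*s$,
\[ s'\fr(\tau,f_{\dot r}(\tau))\fr A_{\dot r}\Vdash\dot r(\tau)=\alpha. \]
\end{lemma}

\begin{proof}
For each nonempty stem $w$ and $\alpha\leq\max w$, choose $A_{w,\alpha}\in\F$ so that, if possible, $w\fr A_{w,\alpha}$ decides ``$\dot r(\max w)=\alpha$''. Let $A_{\dot r}=\triangle_w\bigcap_\alpha A_{w,\alpha}$. For each $s$ and $\tau>\max s$, choose $B_{s,\tau}\in\F(\tau)$ so that, if possible, $s\fr(\tau,B_{s,\tau})\fr A_{\dot r}$ decides the value of $\dot r(\tau)$. Let $f_{\dot r}(\tau)=\triangle_sB_{s,\tau}$.

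Let $s\fr(\tau,B)\fr t$ be as in the statement. By the Prikry property and the choice of $A_{\dot r}$, there is $s'\fr(\tau,B')\leq^*s\fr(\tau,B)$ such that $q=s'\fr(\tau,B')\fr A_{\dot r}$ decides ``$\dot r(\tau)=\alpha$''. Its extension $s'\fr(\tau,B')\fr t$ forces this statement, so $q$ does too. By the choice of $f_{\dot r}$, the condition $s'\fr(\tau,f_{\dot r}(\tau))\fr A_{\dot r}$ decides the value of $\dot r(\tau)$. It is compatible with $q$, so the value is $\alpha$.
\end{proof}

\begin{lemma}\label{lem-repeat}
Suppose that $\delta\leq\ell$ and $[f_{\dot r}]_{U_\delta}\in\F$. Then for a dense set of $q\in\R$ there is $\alpha<\kappa$ such that $q_\tau\Vdash\dot r(\tau)=\alpha$ for $U_\delta$-almost all $\tau$.
\end{lemma}

\begin{proof}
Let $p=s_0\fr A$. We may assume that $A\subseteq A_{\dot r}\cap[f_{\dot r}]_{U_\delta}$. For $U_\delta$-almost all $\tau$ we have $p_\tau\leq p$ and $A\cap\tau\subseteq f_{\dot r}(\tau)$. For each such $\tau$, extend $p_\tau$ to decide $\dot r(\tau)$ and apply Lemma \ref{lem-capture}. This gives $\alpha<\tau$ and a stem $s$ with $\max s<\tau$, such that $s\fr A\leq p$ and $(s\fr A)_\tau\Vdash\dot r(\tau)=\alpha$. By normality, $s$ and $\alpha$ are constant on a set in $U_\delta$. Take $q=s\fr A$.
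\end{proof}

The measurability of $\kappa$ now follows by the classical repeat point argument, which we include for completeness.

\begin{proposition}\label{prop-meas}
$\kappa$ is measurable in $W[R]$.
\end{proposition}

\begin{proof}
Put $X\in U^*$ if there are a name $\dot X$ for $X$ and $p\in R$ such that $p_\tau\Vdash\tau\in\dot X$ for $U_\ell$-almost all $\tau$. By the properties of $p\mapsto p_\tau$ noted above, $U^*$ is a proper filter on $\kappa$ which contains all final segments. By coherence, $[f_{\dot r}]_{U_\ell}\in\F$ for every $\dot r$. So by Lemma \ref{lem-repeat}, every regressive function in $W[R]$ is constant on a member of $U^*$. Hence $U^*$ is a normal measure.
\end{proof}

For $\delta<\ell$ let $k_\delta=K_\delta\cap C$. This is an unbounded subset of $\kappa$.

\begin{proposition}\label{prop-lower}
In $W[R]$, for any family of fewer than $\lambda$ regressive functions there is $\delta<\ell$ such that each of them is eventually constant on $k_\delta$. In particular, $s(\kappa)\geq\lambda$.
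\end{proposition}

\begin{proof}
Take a set in $W$ of fewer than $\lambda$ names $\dot r$ for the given functions. By Proposition \ref{prop-seq}(1), there is $\delta<\ell$ such that $[f_{\dot r}]_{U_\delta}\in\F$ for all of them. Fix one such name, and let $q=s\fr A$ and $\alpha$ be as in Lemma \ref{lem-repeat}. Let $Y\in U_\delta$ consist of the $\tau$ for which $q_\tau$ is a condition forcing $\dot r(\tau)=\alpha$. By \eqref{eq-iso},
\[ A'=A\cap(Y\cup(\kappa\setminus K_\delta))\in\F. \]
Suppose that $\tau\in K_\delta$ is above $\max s$ and appears in an extension of $s\fr A'$. Then $\tau\in Y$, and this extension is stronger than $q_\tau$. So $s\fr A'$ forces that $\dot r$ has value $\alpha$ on $k_\delta$ above $\max s$. Such conditions are dense, which proves the first assertion. The second follows by considering characteristic functions.
\end{proof}

\subsection{Bounding the splitting number by $\lambda$}

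The next lemma holds in ZFC. It is a combinatorial form of the passage from an unsplit set to a normal ultrafilter on a small model, used in \cite{zapletal} and \cite{RS}.

\begin{lemma}\label{lem-normal}
Let $\kappa$ be regular and uncountable, and let $\kappa\leq\theta<s(\kappa)$. For any family of $\theta$ regressive functions on $\kappa$ there is an unbounded set on which each of them is eventually constant.
\end{lemma}

\begin{proof}
Let $\Phi$ consist of the identity and all finite compositions of the given functions. Choose $a\in[\kappa]^\kappa$ which is not split by any $\varphi^{-1}\{\alpha\}$ with $\varphi\in\Phi$ and $\alpha<\kappa$. On $a$, each $\varphi\in\Phi$ is either eventually constant or tends to $\kappa$, and the identity does the latter.

If $\varphi$ tends to $\kappa$ on $a$ and $r$ is regressive, then $r\circ\varphi<\varphi$ on a final segment of $a$. Eventual domination on $a$ is well founded, since $\cf(\kappa)>\omega$. So some $\varphi\in\Phi$ tends to $\kappa$ on $a$, while $r\circ\varphi$ is eventually constant on $a$ for every given $r$. The set $\varphi[a]$ is as required.
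\end{proof}

\begin{proposition}\label{prop-upper}
$s(\kappa)\leq\lambda$ in $W[R]$.
\end{proposition}

\begin{proof}
Consider the following $\lambda$ regressive functions in $W[R]$: the function $\tau\mapsto\sup(C\cap\tau)$, the function $c\in W$ given by $\tau\mapsto g_1(\tau)$, and, for $2\leq\xi<\lambda$, the functions $v_\xi$ and
\[ r_\xi(\tau)=\sup\{\sigma\in C\cap\tau\mid y_\xi(\sigma)=y_\xi(\tau)\cap\sigma\}. \]
Suppose that $s(\kappa)>\lambda$. By Lemma \ref{lem-normal}, they are all eventually constant on some unbounded set. The first function shows that this set is almost contained in $C$. Hence there are $i<\kappa$, a name $\dot a$ and a condition $p$ forcing that $\dot a$ is an unbounded subset of $C\cap I$, where
\[ I=\{\tau\geq2\mid c(\tau)=i\}, \]
and that all $v_\xi$ and $r_\xi$ are eventually constant on $\dot a$. We may assume that every condition forces $\dot a\subseteq I$.

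Let $\dot\chi$ name the characteristic function of $\dot a$. For a stem $s$ put
\[ E_s=\{\tau>\max s\mid s\fr(\tau,f_{\dot\chi}(\tau))\fr A_{\dot\chi}\Vdash\tau\in\dot a\}\subseteq I. \]
Call $s$ \emph{active} if $E_s\in U_\delta$ for some $\delta<\ell$, and let $\delta(s)$ be the least such $\delta$. We need two observations.

\smallskip
(A) \emph{Every $q\leq p$ has an extension with an active stem.}

Write $q=s_0\fr A$. By a diagonal intersection, we may assume that $A\subseteq A_{\dot\chi}$ and that $A\cap E_s=\emptyset$ for all inactive $s$. Some extension $s\fr(\tau,B)\fr t$ of $q$, with $\tau\in A$, forces $\tau\in\dot a$. By Lemma \ref{lem-capture}, $\tau\in E_{s'}$ for some $s'\leq^*s$. Then $s'$ is active and $s'\fr A\leq q$.

\smallskip
(B) \emph{Let $s$ be active, $A\in\F$, and let $B\subseteq\kappa$ belong to $U_\gamma$ for all $\gamma<\delta(s)$. For $U_{\delta(s)}$-almost all $\tau$, some extension of $s\fr A$ forces that $\tau\in\dot a$ and $C\cap(\max s,\tau)\subseteq B$.}

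Indeed, almost all $\tau$ satisfy $\tau\in E_s\cap A$ and $A\cap B\cap\tau\in\F(\tau)$. For these, take $s\fr(\tau,f_{\dot\chi}(\tau)\cap A\cap B)\fr(A\cap A_{\dot\chi})$.

\smallskip
There are $\kappa$ stems, so $T=\{\delta(s)\mid s\text{ is active}\}$ has size $\leq\kappa$. For $\delta\in T$ we have $I\in U_\delta$, and therefore $\iota(|N_\delta|)=i$. By \eqref{eq-iota}, the set $\bigcup_{\delta\in T}N_\delta$ has size $<\lambda$. Using Proposition \ref{prop-prep}(c), choose $\xi<\lambda$ outside this set such that $e_\xi$ is injective on $\{\beta_\delta\mid\delta\in T\}$. Choose $q\leq p$ and $\eta,v<\kappa$ such that
\begin{equation}\label{eq-const}
q\Vdash\forall\tau\in\dot a\setminus\eta\ \ \big(v_\xi(\tau)=v\text{ and }r_\xi(\tau)<\eta\big).
\end{equation}
Suppose that $s\fr A\leq q$ and $s$ is active. By (B) with $B=\kappa$, we have $v_\xi(\tau)=v$ for $U_{\delta(s)}$-almost all $\tau$. As $\xi\notin N_{\delta(s)}$, this says that $e_\xi(\beta_{\delta(s)})=v$. By injectivity, $\delta(s)$ has the same value $\delta^*$ for all such $s$.

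Let $K=K_{\xi,\delta^*}$. By \eqref{eq-iso}, $K$ belongs to $U_{\delta^*}$ and to no earlier measure. Extend $q$ by adding some $\sigma\in K$ above $\eta$ to its stem. By (A), extend further to $s\fr A$ with $s$ active, so that $\delta(s)=\delta^*$. Now (B), with $B=\kappa\setminus K$, gives $\tau\in K$ above $\max s$ and an extension which forces that $\tau\in\dot a$ and
\[ \eta<\sigma\leq\sup(K\cap C\cap\tau)\leq\max s<\tau. \]
Since $\tau\in K$, this supremum is $r_\xi(\tau)$. This contradicts \eqref{eq-const}.
\end{proof}

It remains to compute $b(\kappa)$ and $2^\kappa$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The model $W[R]$ has the same cardinals as $V$. By Propositions \ref{prop-meas}, \ref{prop-lower} and \ref{prop-upper}, it satisfies that $\kappa$ is measurable and $s(\kappa)=\lambda$. Since $\R$ is $\kappa^+$-c.c.\ and has size $\mu$, we still have $2^\kappa=\cf(\ell)=\mu$.

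Let $X\in W[R]$ be a club in $\kappa$. Proposition \ref{prop-lower}, applied to $\tau\mapsto\sup(X\cap\tau)$, gives $\gamma<\ell$ with $k_\gamma\subseteq^*X$. Let $Y$ be the set of $\tau$ such that $K_\gamma\cap\tau$ belongs to some measure in $\vec U(\tau)$. Every point of $C\cap Y$ is a limit point of $k_\gamma$, so $C\cap Y\subseteq^*X$. If $\gamma<\delta<\ell$, then $Y\in U_\delta$ by coherence, and so $Y\cup(\kappa\setminus K_\delta)\in\F$. Hence $k_\delta\subseteq^*C\cap Y\subseteq^*X$.

It follows that any fewer than $\mu$ clubs almost contain a single $k_\delta$. Given fewer than $\mu$ functions in ${}^\kappa\kappa$, apply this to their clubs of closure points. Then $\tau\mapsto\min(k_\delta\setminus(\tau+1))$ eventually dominates each of them. Thus $b(\kappa)=\mu$.
\end{proof}

\section{From $\GCH$ below $\kappa$ to $s(\kappa)\leq\kappa^{++}$}

Theorem \ref{thm-gch} follows from Lemma \ref{lem-normal} by adapting Scott's argument that $\GCH$ cannot first fail at a measurable cardinal.

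\begin{proof}[Proof of Theorem \ref{thm-gch}]
Suppose that $s(\kappa)>\kappa^{++}$. Since $2^\kappa\geq s(\kappa)$, there are distinct sets $X_\xi\subseteq\kappa$ for $\xi<\kappa^{++}$. For each infinite $\tau<\kappa$, fix a well ordering $<_\tau$ of $\power(\tau)$ of type $|\tau|^+$. For $Y\subseteq\tau$, fix an injection $d_{\tau,Y}$ from the $<_\tau$-predecessors of $Y$ into $\tau\setminus\{0\}$. For $\xi,\zeta<\kappa^{++}$ consider the regressive function
\[ r_{\xi,\zeta}(\tau)=d_{\tau,X_\zeta\cap\tau}(X_\xi\cap\tau). \]
By Lemma \ref{lem-normal} there is an unbounded $a\subseteq\kappa$ on which each $r_{\xi,\zeta}$ has an eventual value $c(\xi,\zeta)<\kappa$.

Put $\xi\lhd\zeta$ if $c(\xi,\zeta)\neq0$, that is, if $X_\xi\cap\tau<_\tau X_\zeta\cap\tau$ for all large $\tau\in a$. Distinct subsets of $\kappa$ have distinct intersections with all large $\tau$. So $\lhd$ is a linear ordering of $\kappa^{++}$, and $\xi\mapsto c(\xi,\zeta)$ is injective on the predecessors of $\zeta$. But a linear order in which every point has at most $\kappa$ predecessors has size at most $\kappa^+$, a contradiction.
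\end{proof}

\subsection*{Open Questions}

The remaining problems concern the exact large cardinal hypotheses.

\medskip\noindent
{\bf Question 1}. What is the consistency strength of $s(\kappa)=\kappa^{+\omega}$ for a regular uncountable $\kappa$?\\
It lies between $o(\kappa)=\kappa^{+\omega}$ and $o(\kappa)=\kappa^{+\omega+2}$.

\medskip\noindent
{\bf Question 2}. Assume $\neg0^{\P}$, and suppose that $\kappa$ is regular and uncountable and $s(\kappa)=\lambda>\kappa$ is singular. Must $o(\kappa)\geq\lambda^+$ hold in the core model?\\
By \cite{RS}, in this situation $b(\kappa)\geq\lambda^+$.

\end{document}
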